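# A short proof of the dimension gap for continued fractions with Markov digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rapaport proved that if the digits of a random continued fraction form a ∗-mixing $k$-step Markov chain, not necessarily stationary, then its law has Hausdorff dimension at most $1-c_k$, where $c_k>0$ depends only on $k$. We give a short elementary proof, based on one $2\times2$ determinant, which needs no mixing hypothesis. As a supplement, we determine the optimal $c_k$ up to an absolute constant factor.

## 1. Introduction

Let $A_1,A_2,\dots$ be random variables with values in $\mathbb N=\{1,2,\dots\}$, and let $\nu$ be the law of
$$\cfrac{1}{A_1+\cfrac{1}{A_2+\cdots}}.$$
Put $\dim_H\nu=\inf\{\dim_H E: E\text{ Borel},\ \nu(E)=1\}$. Our $k$-step Markov chains have arbitrary initial distribution, and their transition probabilities may vanish and may depend on time. For $k=0$ the term means that the $A_n$ are independent.

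**Theorem 1.** *For every $k\ge0$ there is $c_k\in(0,1)$ such that $\dim_H\nu\le1-c_k$ whenever $(A_n)$ is a $k$-step Markov chain.*

### Previous results

Chatterji [C] showed that independent digits make $\nu$ singular. Kifer, Peres and Weiss [KPW] proved Theorem 1 for stationary ergodic chains, with $c_0=10^{-7}$ for i.i.d. digits. Other proofs for i.i.d. digits come from the work of Jurga [J], Baker and Jurga [BJ], and Pollicott [P]; all rely on thermodynamic formalism. Pollicott also reports an unpublished improvement of the i.i.d. constant to $5\cdot10^{-5}$, obtained with Jenkinson. Iommi, Jordan and Velozo [IJV] recently obtained related pressure gaps for invariant Markov measures.

Without stationarity, the best result I know of is Rapaport's main theorem [R, Theorem 2.3], which is Theorem 1 for chains that are also ∗-mixing. Its proof combines:

- the $\psi$-mixing of the Gauss measure;
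- a large deviation estimate along subsequences;
- a theorem of [KPW] on points with very short cylinders;
- a dimension bound for sets with abnormal digit frequencies;
- a strong law for ∗-mixing sequences, with a case analysis on the marginals.

### What is new

Section 2 proves Theorem 1 with none of these ingredients. It uses only the formula for the length of a cylinder, Hölder's inequality and the first Borel–Cantelli lemma. No invariant measure appears, and the mixing hypothesis is removed.

Rapaport also raised the problem of estimating $c_k$, and showed that necessarily $c_k\le2^{3-k}$. Our method gives the exact order. Let $\lambda(a)$ be the length of the interval of numbers whose expansion begins with the word $a$, and put
$$\sigma_k=\sum_{a\in\mathbb N^k}\lambda(a)^3\qquad(\sigma_0=1).$$

**Theorem 2.** *The largest constant $c_k^*$ admissible in Theorem 1 satisfies*
$$10^{-7}\sigma_k\le c_k^*\le5\,\sigma_k .$$
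*Moreover, $27^{-k}\le\sigma_k\le4^{-k}$.*

Theorem 2 is proved in Section 3 and is not needed for Theorem 1. We do not treat the extension to $f$-expansions in [R, §6].

### Sources of the ideas

Comparing two measures through the Hellinger affinity $\sum\sqrt{PQ}$ goes back to Kakutani [K]. The covering argument is a standard one in the style of Billingsley [B]. Two ideas come from [KPW]: to exploit a quadratic identity satisfied by Markov measures, and to control large digits by summing a power, less than one, of the cylinder lengths. Here we test the quadratic identity against Lebesgue measure *conditioned on an arbitrary past*. The resulting inequality can simply be iterated, which is why no limit theorem is needed.

## 2. Proof of Theorem 1

### Notation

Words are finite, possibly empty, sequences of positive integers, and $|w|$ is the number of letters of $w$. Put
$$\phi_b(\xi)=\frac1{b+\xi},\qquad \phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_n},\qquad I_w=\phi_w([0,1]).$$
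Let $\lambda(w)$ be the length of $I_w$, and let $\nu(w)=\nu(I_w)=\mathbb P(A_1\cdots A_{|w|}=w)$. Then $\sum_b\lambda(wb)=\lambda(w)$, and likewise for $\nu$. The Markov property says that there are probability vectors $\pi_j(a,\cdot)$ with
$$\nu(uac)=\nu(ua)\,\pi_{|u|}(a,c)\qquad(u\text{ any word},\ a\in\mathbb N^k,\ c\in\mathbb N).\tag{1}$$

By the recursion for convergents, $\phi_w(\xi)=(p+p'\xi)/(q+q'\xi)$ with $|pq'-p'q|=1$ and $t=t_w:=q'/q\in[0,1]$. Hence
$$|\phi_w'(\xi)|=\lambda(w)\,\frac{1+t}{(1+t\xi)^2}.\tag{2}$$
If $I_v$ has endpoints $x,y$ and $b\in\mathbb N$, integrating (2) between $1/(b+x)$ and $1/(b+y)$ gives
$$\frac{\lambda(wbv)}{\lambda(w)}=\frac{(1+t)\,|x-y|}{(b+t+x)(b+t+y)}.\tag{3}$$
For empty $v$, this ratio is at most $1/2$ and at most $2/b^2$. Since $\sum_b(2/b^2)^{3/4}=4.39\ldots<e^{3/2}$, induction gives
$$\lambda(w)\le2^{-|w|},\qquad\sum_{|w|=n}\lambda(w)^{3/4}\le e^{3n/2}.\tag{4}$$

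### Step 1. A uniform loss on every block

*We show that, for $m=k+2$ and some $\eta\in(0,1]$ depending only on $k$,*
$$\sum_{|v|=m}\sqrt{\nu(wv)\lambda(wv)}\le(1-\eta)\sqrt{\nu(w)\lambda(w)}\qquad\text{for every word }w.\tag{5}$$

We may assume $\nu(w)>0$. Consider the probability vectors
$$P(v)=\frac{\nu(wv)}{\nu(w)},\qquad Q(v)=\frac{\lambda(wv)}{\lambda(w)}\qquad(v\in\mathbb N^m).$$
Let $a=1\cdots1\in\mathbb N^k$. For a probability vector $R$ on $\mathbb N^m$ put
$$D(R)=R(1a1)\,R(2a2)-R(1a2)\,R(2a1).$$
By (1), $P(bac)$ is a function of $b$ times a function of $c$, so $D(P)=0$.

On the other hand, let $x,y,z$ be the distinct points $\phi_a(1),\phi_a(\frac12),\phi_a(\frac13)$. The interval $I_{a1}$ has endpoints $x,y$, and $I_{a2}$ has endpoints $y,z$. Substituting (3), and using
$$(1+t+z)(2+t+x)-(1+t+x)(2+t+z)=z-x,$$
we get
$$|D(Q)|=\frac{(1+t)^2\,|x-y|\,|y-z|\,|z-x|}{\prod_{\xi\in\{x,y,z\}}(1+t+\xi)(2+t+\xi)}\ \ge\ \frac{|x-y|\,|y-z|\,|z-x|}{12^3}=:\delta .$$
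The number $\delta\in(0,1)$ depends only on $k$. All entries of $P$ and $Q$ lie in $[0,1]$, so
$$\delta\le|D(Q)-D(P)|\le\|P-Q\|_1.$$

For any two probability vectors, with $H=\sum\sqrt{PQ}$, the Cauchy–Schwarz inequality gives
$$\|P-Q\|_1^2\le\sum\bigl(\sqrt P-\sqrt Q\bigr)^2\sum\bigl(\sqrt P+\sqrt Q\bigr)^2=4(1-H^2)\le8(1-H).\tag{6}$$
Thus $H\le1-\delta^2/8$, which is (5) with $\eta=\delta^2/8$.

### Step 2. Covering

*We show that (5), for any $m\ge2$ and $\eta\in(0,1]$, implies $\dim_H\nu\le s:=1-\eta/(8m)$.*

Iterating (5) gives
$$\sum_{|w|=mn}\min\{\nu(w),\lambda(w)\}\le\sum_{|w|=mn}\sqrt{\nu(w)\lambda(w)}\le e^{-\eta n}.$$
Let $W_n=\{w\in\mathbb N^{mn}:\lambda(w)\le\nu(w)\}$ and $G_n=\bigcup_{w\in W_n}I_w$. Then
$$\nu(G_n)\ge1-e^{-\eta n},\qquad\sum_{w\in W_n}\lambda(w)\le e^{-\eta n}.$$
By Borel–Cantelli, the set $E=\bigcup_N\bigcap_{n\ge N}G_n$ has $\nu(E)=1$.

Put $\theta=\eta/(2m)\le\frac14$, so that $s=(1-\theta)+\frac34\theta$. By Hölder's inequality and (4),
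$$\sum_{w\in W_n}\lambda(w)^s\le\bigl(e^{-\eta n}\bigr)^{1-\theta}\bigl(e^{3mn/2}\bigr)^{\theta}=e^{\eta n(\theta-1/4)}\le1 .$$
For each $n\ge N$, the intervals $I_w$ with $w\in W_n$ cover $\bigcap_{j\ge N}G_j$ and have length at most $2^{-mn}$. So this intersection has $s$-dimensional Hausdorff measure at most $1$, and therefore $\dim_HE\le s$.

Steps 1 and 2 prove Theorem 1, with $c_k=\delta^2/(64(k+2))$. ∎

## 3. Supplement: proof of Theorem 2

By (3),
$$\ell(w):=\frac{\lambda(w1)}{\lambda(w)}=\frac1{2+t_w}\in\Bigl[\frac13,\frac12\Bigr].$$
Hence $\sigma_k\ge\lambda(1\cdots1)^3\ge27^{-k}$. Also $\sigma_k\le\max_{a\in\mathbb N^k}\lambda(a)^2\le4^{-k}$ by (4).

### 3.1. The lower bound

We sharpen Step 1 by using all words $a\in\mathbb N^k$, at $k+1$ positions in a block. First we claim that, for all words $u$ and $a$,
$$\lambda(uba)\ge\frac{\lambda(u)\lambda(a)}9\quad(b=1,2),\qquad|\ell(u1a)-\ell(u2a)|\ge\frac{\lambda(a)}{54}.\tag{7}$$
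The first inequality follows from (3), since $(3+t)^2\le9(1+t)$.

For the second, put $t=t_u$, $y=\phi_a(\frac12)$ and $y'=\phi_a(0)$. Then (3) gives
$$\ell(uba)=\ell(a)\,\frac{b+t+y'}{b+t+y}.$$
As $|y-y'|=(1-\ell(a))\lambda(a)$, we obtain
$$|\ell(u1a)-\ell(u2a)|=\frac{\ell(a)(1-\ell(a))\,\lambda(a)}{(1+t+y)(2+t+y)}\ge\frac29\cdot\frac{\lambda(a)}{12},$$
which proves (7).

Now let $m=2k+2$ and fix $w$ with $\nu(w)>0$. Define $P(v)$ and $Q(v)$ as in Step 1, for words $v$ of every length, and put
$$H_j=\sum_{|v|=j}\sqrt{P(v)Q(v)}\le1.$$
Fix $j$ with $k+1\le j<m$. Then
$$H_j-H_{j+1}=\sum_{|v|=j}\sqrt{P(v)Q(v)}\;d(v).$$
Here $d(v)\ge0$ is one minus the affinity between the two laws of the digit following $wv$, namely the transition vector in (1) and $c\mapsto\lambda(wvc)/\lambda(wv)$. Since this holds for each such $j$, we have $H_j\ge H_m$.

Let $u\in\mathbb N^{j-k-1}$ and $a\in\mathbb N^k$. The chain has the same transition vector after $wu1a$ as after $wu2a$. By (7), we can therefore choose $b=b(u,a)\in\{1,2\}$ so that the probabilities which the two laws after $wuba$ give to the digit $1$ differ by at least $\lambda(a)/108$. Their $\ell^1$ distance is then at least $\lambda(a)/54$, and (6) gives
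$$d(uba)\ge\kappa\lambda(a)^2,\qquad\kappa:=\frac1{8\cdot54^2}=\frac1{23328}.$$

Define $g(uba)=\kappa\lambda(a)^2$ on the chosen words, and $g=0$ on the rest of $\mathbb N^j$. By (4) and (7),
$$g\le d,\qquad g\le\kappa4^{-k}\le\frac\kappa{k+1},\qquad\sum_{|v|=j}Q(v)g(v)\ge\frac{\kappa\sigma_k}9 .$$
We also have $2\sqrt{PQ}\ge Q-(\sqrt P-\sqrt Q)^2$ and
$$\sum_{|v|=j}\bigl(\sqrt{P(v)}-\sqrt{Q(v)}\bigr)^2=2(1-H_j)\le2(1-H_m).$$
Consequently
$$H_j-H_{j+1}\ge\sum_{|v|=j}\sqrt{P(v)Q(v)}\,g(v)\ge\frac{\kappa\sigma_k}{18}-\frac{\kappa}{k+1}(1-H_m).$$
Summing over the $k+1$ values of $j$ yields $(1+\kappa)(1-H_m)\ge(k+1)\kappa\sigma_k/18$. Since $18(1+1/\kappa)<5\cdot10^5$, inequality (5) holds with $m=2k+2$ and $\eta=(k+1)\sigma_k/(5\cdot10^5)$. Step 2 now gives
$$\dim_H\nu\le1-\frac{\sigma_k}{8\cdot10^6}\le1-10^{-7}\sigma_k .$$

### 3.2. The upper bound

Let $T\xi=1/\xi\bmod1$ be the Gauss map, and let $d\mu=d\xi/((1+\xi)\log2)$ be the $T$-invariant Gauss measure. Here, and only here, we use the standard dimension formula ([KP], [MU]; see also [BJ, §2]):

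> If $\nu$ is $T$-invariant and ergodic, and both $-\sum_b\nu(b)\log\nu(b)$ and $\chi=\int\log|T'|\,d\nu$ are finite, then $\dim_H\nu=h/\chi$, where $h=-\lim_n\frac1n\sum_{|w|=n}\nu(w)\log\nu(w)$.

As in [R, §5], take the chain with initial law $(\mu(I_a))_{a\in\mathbb N^k}$ and transition probabilities $\pi(a,c)=\mu(I_{ac})/\mu(I_a)$. It is stationary because $\mu$ is invariant, and ergodic because all transition probabilities are positive. Since $\nu(b)=\mu(I_b)\asymp b^{-2}$, the dimension formula applies.

By (2), $|\phi_w'|/\lambda(w)\in[\frac12,2]$. As $n\chi=\int\log|(T^n)'|\,d\nu$, it follows that
$$\chi=-\lim_n\frac1n\sum_{|w|=n}\nu(w)\log\lambda(w).$$
Hence $\chi\ge\log2$ by (4), and
$$\chi-h=\lim_n\frac{K_n}n,\qquad K_n:=\sum_{|w|=n}\nu(w)\log\frac{\nu(w)}{\lambda(w)} .$$

Fix a word $u$ and $a\in\mathbb N^k$. Put $t=t_u$, $P(c)=\pi(a,c)$ and $Q(c)=\lambda(uac)/\lambda(ua)$. Then $P(c)$ and $Q(c)$ are the integrals over $I_{ac}$ of two probability densities on $I_a$, proportional to $(1+\xi)^{-1}$ and $(1+t\xi)^{-2}$ respectively.

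Both densities are continuous with integral $1$, so the logarithm of their ratio vanishes somewhere in $I_a$. Its derivative is
$$\frac{2t}{1+t\xi}-\frac1{1+\xi}\in[-1,1].$$
Therefore $|\log(P(c)/Q(c))|\le\lambda(a)$ for all $c$. Using $\sum Q\log(P/Q)\le0$ and $|P-Q|\le(P+Q)|\log(P/Q)|$, we get
$$\sum_cP\log\frac PQ\le\sum_c(P-Q)\log\frac PQ\le\sum_c(P+Q)\log^2\frac PQ\le2\lambda(a)^2 .$$

For $n\ge k$, the increment $K_{n+1}-K_n$ is the average of the left side over $ua\in\mathbb N^n$, with weights $\nu(ua)$. By stationarity,
$$K_{n+1}-K_n\le2\sum_{a\in\mathbb N^k}\mu(I_a)\lambda(a)^2\le\frac{2\sigma_k}{\log2}.$$
Thus
$$c_k^*\le1-\dim_H\nu=\frac{\chi-h}{\chi}\le\frac{2\sigma_k}{(\log2)^2}\le5\sigma_k .\qquad∎$$

Since this chain is stationary and ergodic, the bounds of Theorem 2 also hold for the optimal gap in the stationary setting of [KPW].
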